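\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\U}{\mathcal{U}_Q}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\witt}{\mathfrak{W}_{-1}^{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\dgm}[1]{\begin{tikzpicture}[baseline=-.5ex,scale=.6,thick]#1\end{tikzpicture}}

\begin{document}

\title{A short construction of the Witt action on categorified quantum groups}
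\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grlj and Lauda that the positive Witt algebra acts on the categorified quantum group of a simply-laced Kac--Moody algebra. On KLR algebras the action is a commutator with a differential operator. It extends to the whole 2-category because a first-order deformation of an isomorphism is an isomorphism. The formulas on cups and caps then come from one identity for the generating series of bubbles. We also determine exactly which parameters give an action.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial vector fields on the line act on many of the objects of link homology. Khovanov and Rozansky found such an action on triply graded homology~\cite{KR}. Qi, Robert, Sussan, and Wagner found one on $\mathfrak{gl}_N$-foams~\cite{QRSW}, and Gu\'erin and Roz have studied the resulting symmetries of Khovanov--Rozansky homology~\cite{GR}. Foams are tied by skew Howe duality to the categorified quantum groups $\U(\mathfrak g)$ of~\cite{Lau,KL3,Rou}, which makes these 2-categories a natural source for the symmetry.

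Khovanov and Qi obtained degree two derivations of KLR algebras from their polynomial modules~\cite{KQ}, and Khovanov extended these to a Witt action in a note described in~\cite[Section 1]{QRSW}. Elias and Qi classified the degree two derivations of $\U(\mathfrak{sl}_2)$ and built an $\mathfrak{sl}_2$ action on it~\cite{EQ1,EQ2}. Grlj and Lauda then defined an action of the positive Witt algebra $\witt$ on $\U(\mathfrak g)$ for every simply-laced $\mathfrak g$~\cite[Theorem 3.1]{GL}. Their proof, the only one we know of, prescribes the operators on all generators and differentiates the defining relations. The $\mathfrak{sl}_2$ relations require a long diagrammatic computation, and several other relations are left to the reader.

In this article we derive their formulas without differentiating the relations. On the KLR algebras, the derivation we need is the commutator with a first-order differential operator. Rouquier's presentation obtains $\U$ from the KLR algebras by adjoining duals and inverting certain maps, and derivations extend through both operations. The values on the leftward cups and caps are then forced, and a residue calculation finds them. Adding an inner derivation gives the operators of~\cite{GL}. The Witt relations reduce to two identities in $\Bbbk[x,y]$.

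The first step is the method of~\cite{KQ}. The second uses Brundan's theorem~\cite{Bru} that the presentations of Rouquier and of Khovanov--Lauda agree. Bubble generating series, and the strategy of fixing one adjunction and solving for the other, are used by Brundan, Savage, and Webster to pass from Heisenberg to Kac--Moody actions~\cite{BSW1,BSW2}. Our contribution is to apply these ideas over the dual numbers, together with the identity~\eqref{eq:key}. The proof is complete at the end of Section~\ref{sec:action}. To show that no difficulty has been moved into Brundan's theorem, Section~\ref{sec:KL} replaces it by a short direct argument based on the same identity.

One hypothesis of~\cite{GL} needs a correction. The action depends on a sequence $(\mu_n)$ satisfying a linear identity, which is imposed there only for nonnegative indices. The brackets with $\sL_{-1}$ require it for the index $-1$ as well. We construct the operators for every sequence and prove each Witt relation in every case in which it is true; see Remark~\ref{rem:sharp}.

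\section{Preliminaries}

Throughout, $\Bbbk$ is a field of characteristic different from $2$.

\subsection{Witt algebra}
The Lie algebra $\witt$ has basis $\sL_n$, $n\ge-1$, and bracket $[\sL_m,\sL_n]=(m-n)\sL_{m+n}$. It acts on polynomials by $\ell_n=-\sum_r x_r^{n+1}\partial/\partial x_r$. Put $h_n(x,y)=\sum_{k+l=n}x^ky^l$, which is zero for $n<0$. Then
\begin{equation}\label{eq:root}
\ell_n(x-y)=-h_n(x,y)\,(x-y).
\end{equation}

\begin{definition}\label{def:seq}
A sequence $(\mu_n)_{n\ge-1}$ in $\Bbbk$ with $\mu_{-1}=0$ is a \emph{Witt sequence} if
\begin{equation}\label{eq:seq}
m\mu_m-n\mu_n=(m-n)\mu_{m+n}
\end{equation}
for all $m,n\ge-1$ with $m+n\ge1$. The basic examples are the multiples of $\mu_n=n+1$.
\end{definition}

\subsection{The 2-category $\U(\mathfrak g)$}
Fix a simply-laced Cartan matrix $(a_{ij})_{i,j\in I}$ with simple roots $\alpha_i$, and write $\lambda_i$ for the pairing of a weight $\lambda$ with the $i$th simple coroot. Put $Q_{ii}=0$ and $Q_{ij}(x,y)=t_{ij}(x-y)^{-a_{ij}}$ for $i\ne j$, with $t_{ij}\in\Bbbk^\times$ chosen so that $Q_{ij}(x,y)=Q_{ji}(y,x)$. Thus $t_{ij}=-t_{ji}$ on edges, as is assumed in the proof in~\cite{GL}.

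We use the 2-category $\U=\U(\mathfrak g)$ of~\cite{KL3,CL}, and we allow 2-morphisms of all degrees. Its objects are the weights, and its 1-morphisms are generated by $\E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ and $\F_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$. The generating 2-morphisms are
\begin{align*}
x&=\dgm{\draw[->](0,-.5)--(0,.5);\fill(0,0)circle(3pt);}\ \colon\E_i\to\E_i,
&\eta&=\dgm{\draw[->](-.4,.2)arc(180:360:.4);}\ \colon\one_\lambda\to\F_i\E_i\one_\lambda,
&\eps&=\dgm{\draw[->](-.4,-.2)arc(180:0:.4);}\ \colon\E_i\F_i\one_\lambda\to\one_\lambda,\\
\tau&=\dgm{\draw[->](-.4,-.5)--(.4,.5);\draw[->](.4,-.5)--(-.4,.5);}\ \colon\E_i\E_j\to\E_j\E_i,
&\bar\eta&=\dgm{\draw[<-](-.4,.2)arc(180:360:.4);}\ \colon\one_\lambda\to\E_i\F_i\one_\lambda,
&\bar\eps&=\dgm{\draw[<-](-.4,-.2)arc(180:0:.4);}\ \colon\F_i\E_i\one_\lambda\to\one_\lambda.
\end{align*}
A product of 2-morphisms is a vertical composite. We write $x_r$ for a dot on the $r$th strand from the left, and $\tau_r$ for the crossing of strands $r$ and $r+1$. The sideways crossings are
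\[
\sigma=(\F\E\eps)(\F\tau\F)(\eta\E\F)\colon\E_j\F_i\to\F_i\E_j,\qquad
\bar\sigma=(\bar\eps\E\F)(\F\tau\F)(\F\E\bar\eta)\colon\F_i\E_j\to\E_j\F_i .
\]
The relations are as follows. The scalars left unspecified are monomials in the $t_{ij}^{\pm1}$, and their values play no role.
\begin{enumerate}
\item[(R1)] The pairs $(\eta,\eps)$ and $(\bar\eta,\bar\eps)$ satisfy the zigzag identities. The two mates of $x$ are equal, so dots slide around cups and caps. The two mates of $\tau$ agree up to a scalar.
\item[(R2)] The KLR relations hold: $\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij}$ and $\tau^2=Q_{ij}(x_1,x_2)$ on $\E_i\E_j$. On $\E_i\E_j\E_k$, the difference $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ is $t_{ij}$ if $i=k$ and $a_{ij}=-1$, and is zero otherwise.
\item[(R3)] For $i\ne j$, the composites $\sigma\bar\sigma$ and $\bar\sigma\sigma$ are scalar multiples of the identity.
\item[(R4)] The bubbles $b_r^+=\eps x^r\bar\eta$ and $b_r^-=\bar\eps x^r\eta$ in $\End(\one_\lambda)$ satisfy $b_r^\pm=0$ for $r<\pm\lambda_i-1$ and $b^\pm_r=1$ for $r=\pm\lambda_i-1$. The fake bubbles $b_r^\pm$, $r<0$, are defined so that
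\[
B_\pm(u):=\sum_{r\in\mathbb Z}b_r^\pm u^{-r-1}=u^{\mp\lambda_i}\bigl(1+O(u^{-1})\bigr)\qquad\text{and}\qquad B_+B_-=1 .
\]
\item[(R5)] For $i=j$, the $\mathfrak{sl}_2$ relations hold:
\[
\sigma\bar\sigma+1=\sum_{k,l\ge0}b^+_{-k-l-2}\;x^k\eta\bar\eps x^l,\qquad
\bar\sigma\sigma+1=\sum_{k,l\ge0}b^-_{-k-l-2}\;x^k\bar\eta\eps x^l .
\]
\end{enumerate}
Let $s$ exchange $x_1$ and $x_2$. By (R2), $\tau f=s(f)\tau$ whenever $i\ne j$ or the polynomial $f(x_1,x_2)$ is symmetric.

\begin{thm}[{\cite[Main Theorem]{Bru}}]\label{thm:Bru}
The 2-category $\U$ is presented by the generators $x,\tau,\eta,\eps$, the relations \textup{(R2)}, the zigzag identities for $(\eta,\eps)$, and the adjunction of two-sided inverses to $\sigma$ for $i\neq j$ and to
\begin{align*}
M&=(\sigma,\eps,\eps x,\dots,\eps x^{\lambda_i-1})^{\mathsf T}\colon\E_i\F_i\one_\lambda\to\F_i\E_i\one_\lambda\oplus\one_\lambda^{\oplus\lambda_i}&&(\lambda_i\ge0),\\
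M&=(\sigma,\eta,x\eta,\dots,x^{-\lambda_i-1}\eta)\colon\E_i\F_i\one_\lambda\oplus\one_\lambda^{\oplus-\lambda_i}\to\F_i\E_i\one_\lambda&&(\lambda_i\le0).
\end{align*}
The last entry of $M^{-1}$ is $\bar\eta$ if $\lambda_i>0$, and is $\bar\eps$ if $\lambda_i<0$.
\end{thm}

\subsection{Bubbles and symmetric functions}
For a Laurent series $g$ in $u^{-1}$, let $g'$ be its derivative, $[g]$ its polynomial part, and $\Res g$ its coefficient of $u^{-1}$. The power sum bubbles $p_{i,k}(\lambda)$ are defined by
\begin{equation}\label{eq:p}
p(u)=\sum_{k\ge0}p_{i,k}(\lambda)u^{-k-1}=\mp B_\pm'/B_\pm .
\end{equation}
In particular $p_{i,0}(\lambda)=\lambda_i$. We use two standard formulas. The first is the power sum slide~\cite{BHLW}, which for our scalars reads
\begin{equation}\label{eq:slide}
p_{i,k}(\lambda+\alpha_j)\,\E_j=\E_j\,p_{i,k}(\lambda)+a_{ij}x^k\qquad\text{in }\End(\E_j\one_\lambda).
\end{equation}
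The second evaluates dotted curls~\cite{Lau,KL3}. For a polynomial $f$ with coefficients in $\End(\one_\lambda)$,
\begin{equation}\label{eq:curl}
\sigma f(x)\bar\eta=-[fB_+](x)\,\eta,\qquad
\bar\eps f(x)\sigma=\eps\,[fB_-](x),\qquad
\eps f(x)\bar\sigma=-\bar\eps\,[fB_+](x).
\end{equation}

\subsection{Derivations}
A \emph{derivation} of $\U$ is a linear operator on its 2-morphism spaces that obeys the Leibniz rule for both compositions. Equivalently, $\mathrm{id}+\theta D$ is a 2-functor from $\U$ to $\U\otimes\Bbbk[\theta]/(\theta^2)$. The commutator of two derivations is a derivation.

Choose an endomorphism $c_G$ of each generating 1-morphism $G$, and extend by $c_{\one_\lambda}=0$ and $c_{GH}=c_GH+Gc_H$. Then $\ad_c(f)=c_Hf-fc_G$, for $f\colon G\to H$, is a derivation. We call it \emph{inner}. It vanishes on $\End(\one_\lambda)$.

\section{Action of the Witt algebra on $\U$}\label{sec:action}

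\subsection{Defining the action}
Let $(\mu_n)_{n\ge-1}$ be any sequence with $\mu_{-1}=0$. Given $i$ and $\lambda$, put
\[
w_n^\pm(u)=\pm\sum_{k+l=n}p_{i,k}(\lambda)u^l-(n+1)u^n,\qquad
\pi_n(u)=\mu_n\bigl(p_{i,n}(\lambda)-\lambda_iu^n\bigr),\qquad
d_n=\mu_n(x_2^n-x_1^n).
\]
All of these are zero for $n=-1$. We abbreviate $h_n(x_1,x_2)$ to $h_n$.

\begin{thm}\label{thm:main}
\textup{(a)} For each $n\ge-1$ there is a unique derivation $\sL_n$ of $\U$ such that
\[
\sL_nx=-x^{n+1},\qquad
\sL_n\tau=\begin{cases}
h_n\tau+\tau d_n-d_n\tau&\text{if }i=j,\\
(2d_n-\half h_n)\tau&\text{if }a_{ij}=-1,\\
0&\text{if }a_{ij}=0,
\end{cases}
\]
\begin{align*}
\sL_n\bar\eta&=(\half w_n^+-\pi_n)\bar\eta,&\sL_n\eps&=\eps(\half w_n^++\pi_n),\\
\sL_n\eta&=(\half w_n^--\pi_n)\eta,&\sL_n\bar\eps&=\bar\eps(\half w_n^-+\pi_n).
\end{align*}
Here $w_n^\pm$ and $\pi_n$ are evaluated at the dot, with bubbles in the outer region $\lambda$.

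\textup{(b)} Let $m\ne n$. If $m+n\le0$ or if~\eqref{eq:seq} holds for $(m,n)$, then $[\sL_m,\sL_n]=(m-n)\sL_{m+n}$. In particular, every Witt sequence defines an action of $\witt$ on $\U$ by derivations.
\end{thm}

These are the operators of~\cite[Theorem 3.1]{GL}. Indeed, for $i=j$ we have $\tau d_n-d_n\tau=2\mu_n(\tau x_2^n-x_2^n\tau)$, and separating the term $k=0$ gives, for instance,
\[
\half w_n^+-\pi_n=\Bigl(\lambda_i\bigl(\mu_n+\half\bigr)-\tfrac{n+1}{2}\Bigr)x^n-\mu_np_{i,n}(\lambda)+\half\sum_{k+l=n,\ k\ne0}p_{i,k}(\lambda)x^l .
\]

\subsection{Proof of Theorem~\ref{thm:main}}
We first fix $n$ and drop it from $h_n,d_n,w_n^\pm,\pi_n$. Consider an $i$-colored strand, of either orientation, between the regions $\lambda$ and $\lambda+\alpha_i$. Indicating the region of the bubbles by a subscript, we get from~\eqref{eq:slide} two endomorphisms of this strand:
\begin{equation}\label{eq:w}
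w:=w^+_{\lambda+\alpha_i}(x)=-w^-_\lambda(x),\qquad \pi:=\pi_{\lambda+\alpha_i}(x)=\pi_\lambda(x).
\end{equation}
They commute with dots and slide around cups and caps. In terms of the outer region, $w=w^+$ on $\bar\eta$ and $\eps$, while $w=-w^-$ on $\eta$ and $\bar\eps$.

We construct a simpler derivation $D$, which will differ from $\sL_n$ by an inner one. Put $\phi=h$ if $i=j$, put $\phi=d-\half h$ if $a_{ij}=-1$, and put $\phi=0$ if $a_{ij}=0$.

\begin{lemma}\label{lem:KLR}
The formulas $Dx=-x^{n+1}$ and $D\tau=\phi\tau$ define derivations of the KLR algebras.
\end{lemma}

\begin{proof}
Choose a total order on $I$. The KLR algebra on $N$ strands acts faithfully on a sum of copies of $\Bbbk[x_1,\dots,x_N]$, one for each coloring $(i_1,\dots,i_N)$; see~\cite{KL1,KL2} and~\cite[Proposition 3.12]{Rou}. Dots act by multiplication. A crossing with bottom colors $(i,j)$ acts in its two variables by
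\[
(x_1-x_2)^{-1}(1-s)\quad(i=j),\qquad\quad s\quad(i<j),\qquad\quad Q_{ji}(x_1,x_2)\,s\quad(i>j).
\]
By~\eqref{eq:root}, $[\ell_n,\tau]$ equals $h\tau$, $0$, and $a_{ij}h\tau$ in these three cases. Now consider the operator
\[
\nabla=\ell_n+\sum_{r<r'}V_{i_ri_{r'}}(x_r,x_{r'}),\qquad
V_{ij}(x,y)=\begin{cases}
\mu_ny^n&\text{if }a_{ij}=-1,\ i>j,\\
\mu_ny^n+\half h(x,y)&\text{if }a_{ij}=-1,\ i<j,\\
0&\text{otherwise.}
\end{cases}
\]
The terms with $(r,r')\ne(k,k+1)$ have a sum that commutes with $\tau_k$, because this sum is unchanged when positions $k$ and $k+1$ are exchanged along with their colors. The remaining term is zero unless the crossing has $a_{ij}=-1$. In that case it contributes $(V_{ji}(x_1,x_2)-V_{ij}(x_2,x_1))\tau$, which is $(d-\half h)\tau$ for $i<j$ and $(d+\half h)\tau$ for $i>j$. So $[\nabla,\tau]=\phi\tau$ in all cases, and clearly $[\nabla,x_r]=-x_r^{n+1}$. Thus $D=[\nabla,-]$ is the required derivation.
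\end{proof}

\begin{lemma}\label{lem:extend}
There is a derivation $D$ of $\U$ with these values on $x$ and $\tau$, and with $D\eta=D\eps=0$.
\end{lemma}

\begin{proof}
Send $x,\tau,\eta,\eps$ to $x+\theta Dx,\ \tau+\theta D\tau,\ \eta,\ \eps$ in $\U\otimes\Bbbk[\theta]/(\theta^2)$. The images satisfy (R2) by Lemma~\ref{lem:KLR}, and the zigzag identities for $(\eta,\eps)$ are untouched. Each map $A$ inverted in Theorem~\ref{thm:Bru} goes to a map $A+\theta A_1$, which has the inverse $A^{-1}-\theta A^{-1}A_1A^{-1}$. We therefore obtain a 2-functor, and it is the identity modulo $\theta$.
\end{proof}

It remains to compute $D$ on the other cup and cap. Let $q(u)=\sum_{k\ge1}p_{i,n+k}(\lambda)u^{-k}$ be the part of $u^{n+1}p(u)$ with negative exponents. Then $w^\pm=\pm(u^{n+1}p-q)-(n+1)u^n$, and $B_\pm'=\mp pB_\pm$ gives
\begin{equation}\label{eq:key}
(u^{n+1}B_\pm)'+w^\pm B_\pm=\mp qB_\pm=O(u^{\mp\lambda_i-1}).
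\end{equation}

\begin{lemma}\label{lem:left}
We have $D\bar\eta=w\bar\eta$ and $D\bar\eps=-\bar\eps w$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the outer region. We have $\eps f(x)\bar\eta=\Res fB_+$ for every polynomial $f$. Since a derivative has no residue, \eqref{eq:key} gives, for all $r\ge0$,
\begin{equation}\label{eq:res}
D(\eps x^r)\bar\eta+\eps x^rw^+\bar\eta=\Res\,(-ru^{n+r}+u^rw^+)B_+=-\Res u^rqB_+ .
\end{equation}
This is zero for $r<\lambda_i$.

Inside $\sigma$, the two upper ends of $\tau$ lead to the second outgoing and the second incoming strand. Hence $D\sigma=\sum_{k+l=n}x_2^k\sigma x_2^l$. Any series $B=O(1)$ satisfies $\sum_{k+l=n}u^k[u^lB]=[(u^{n+1}B)']$, since for $B=u^{-r}$ both sides are $(n+1-r)u^{n-r}$ if $0\le r\le n$ and zero if $r>n$. So for $\lambda_i\ge0$, equations~\eqref{eq:curl} and~\eqref{eq:key} give
\begin{equation}\label{eq:sig}
D(\sigma)\bar\eta+\sigma w^+\bar\eta=-\bigl[(u^{n+1}B_+)'+w^+B_+\bigr](x)\,\eta=0 .
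\end{equation}
If $\lambda_i>0$, then~\eqref{eq:res} and~\eqref{eq:sig} say that $D(M)\bar\eta+Mw^+\bar\eta=0$. Applying $D$ to $M\bar\eta=(0,\dots,0,1)^{\mathsf T}$ gives $D(M)\bar\eta+MD\bar\eta=0$. As $M$ is invertible, $D\bar\eta=w^+\bar\eta=w\bar\eta$.

The same two computations with $B_-$ in place of $B_+$ give
\begin{equation}\label{eq:mirror}
\bar\eps D(x^r\eta)+\bar\eps w^-x^r\eta=\Res u^rqB_-\quad(r\ge0),\qquad\quad
\bar\eps D(\sigma)+\bar\eps w^-\sigma=0\quad(\lambda_i\le0).
\end{equation}
The residue vanishes for $r<-\lambda_i$. If $\lambda_i<0$, then $\bar\eps M=(0,\dots,0,1)$, and we conclude as before that $D\bar\eps=\bar\eps w^-=-\bar\eps w$.

Finally, take any $\E_i\one_\lambda$. Its cup $\bar\eta$ has outer region $\lambda+\alpha_i$, and its cap $\bar\eps$ has outer region $\lambda$. By adjunction, $D\bar\eta=(f\F)\bar\eta$ and $D\bar\eps=\bar\eps(\F g)$ for unique $f,g\in\End(\E_i\one_\lambda)$. Applying $D$ to the zigzag identity $(\E\bar\eps)(\bar\eta\E)=1$ gives $f+g=0$. We know that $f=w$ if $\lambda_i+2>0$, and that $g=-w$ if $\lambda_i<0$. One of these inequalities always holds.
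\end{proof}

\begin{lemma}\label{lem:bubbles}
We have $DB_\pm=\mp qB_\pm$ and $Dp_{i,k}(\lambda)=-k\,p_{i,n+k}(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:left}, equations~\eqref{eq:res} and~\eqref{eq:mirror} say that $Db_r^\pm=\mp\Res u^rqB_\pm$ for $r\ge0$. Choose the sign with $\pm\lambda_i\ge0$. Then $[B_\pm]$ is a scalar and $[qB_\pm]=0$, so $DB_\pm=\mp qB_\pm$. The other sign follows from $B_+B_-=1$. By~\eqref{eq:p}, $Dp=-(DB_+/B_+)'=q'$, which is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(a)}]
Uniqueness is clear. For existence, set
\[
\sL_n=D+\ad_c,\qquad c_{\E}=-\half\pi,\qquad c_{\F}=-\half(w+\pi).
\]
The derivation $\ad_c$ kills dots. It multiplies each cup by $-(\half w+\pi)$ and each cap by $\half w+\pi$. With Lemmas~\ref{lem:extend} and~\ref{lem:left}, this gives the four formulas for cups and caps.

For the crossing, move all bubbles to the rightmost region using~\eqref{eq:slide}:
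\[
-2c_{\E_i\E_j\one_\lambda}=\mu_n\bigl(p_{i,n}(\lambda)+p_{j,n}(\lambda)-\lambda_ix_1^n-\lambda_jx_2^n\bigr)+a_{ij}d .
\]
The first summand is unchanged when the two strands are exchanged with their colors, so it commutes with $\tau$. Hence $\ad_c\tau=\half a_{ij}(\tau d-d\tau)$. This is $\tau d-d\tau$, $d\tau$, or $0$ for $a_{ij}=2,-1,0$. Adding $\phi\tau$ gives the stated value of $\sL_n\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(b)}]
Both sides are derivations, so we compare them on generators. On the dot the claim is the Witt relation for the $\ell_n$. Call a sequence $(f_k)$ \emph{closed} if $\sL_mf_n-\sL_nf_m=(m-n)f_{m+n}$. In $\Bbbk[x,y]$, where $\sL_k$ acts as $\ell_k$, the sequences
\[
h_k(x,y)\qquad\text{and}\qquad\mu_k(y^k-x^k)
\]
are closed. For the first, apply $[\ell_m,\ell_n]=(m-n)\ell_{m+n}$ to $x-y$ and use~\eqref{eq:root}. For the second, both sides vanish if $m+n\le0$, and otherwise they are the two sides of~\eqref{eq:seq} multiplied by $y^{m+n}-x^{m+n}$.

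The linear map $x^ly^k\mapsto x^lp_{i,k}(\lambda)$ commutes with the operators $\sL$, by Lemma~\ref{lem:bubbles} and because inner derivations kill bubbles. So does the substitution $y\mapsto x$. Therefore $(w_k^\pm)$ and $(\pi_k)$ are closed too. Every generator $g$ other than the dot thus satisfies $\sL_kg=f_kg+g\tilde f_k$, where $(f_k)$ and $(\tilde f_k)$ are closed sequences of commuting endomorphisms. The quadratic terms cancel in the commutator, leaving
\[
[\sL_m,\sL_n]g=(\sL_mf_n-\sL_nf_m)g+g(\sL_m\tilde f_n-\sL_n\tilde f_m)=(m-n)\sL_{m+n}g.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis in (b) is necessary. Let $k=m+n\ge1$, and let $\kappa$ be the left side of~\eqref{eq:seq} minus the right side. On $\E_i\E_i\one_\lambda$, the proof above gives
\[
\bigl([\sL_m,\sL_n]-(m-n)\sL_k\bigr)\tau=2\kappa(\tau x_2^k-x_2^k\tau)=-2\kappa\,h_{k-1}\bigl(1-(x_1-x_2)\tau\bigr).
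\]
The last factor is an involution. The polynomial $h_{k-1}$ is nonzero in the cyclotomic nilHecke algebra on two strands of any level greater than $k$. By the cyclotomic 2-representations~\cite{KK}, it is nonzero in $\End(\E_i\E_i\one_\lambda)$ for suitable $\lambda$. So the Witt relation fails when $\kappa\ne0$.

In~\cite[Section 2.2]{GL}, equation~\eqref{eq:seq} is required only for $m,n\ge0$. This allows the sequence with $\mu_n=1$ for all $n\geq 0$, for which $[\sL_{-1},\sL_2]\ne-3\sL_1$. For sequences of that more general kind, Theorem~\ref{thm:main} gives actions of the subalgebras spanned by $\{\sL_n\}_{n\ge0}$ and by $\{\sL_{-1},\sL_0,\sL_1\}$. It gives an action of $\witt$ whenever the formulas define one.
\end{remark}

\section{Relation to the Khovanov--Lauda presentation}\label{sec:KL}

This section is not needed for the proof above. Theorem~\ref{thm:Bru} was used only in Lemmas~\ref{lem:extend} and~\ref{lem:left}, and we now obtain both without it.

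\begin{proposition}
The assignments $Dx=-x^{n+1}$, $D\tau=\phi\tau$, $D\eta=D\eps=0$, $D\bar\eta=w\bar\eta$, $D\bar\eps=-\bar\eps w$ respect the relations \textup{(R1)--(R5)}.
\end{proposition}

\begin{proof}
Extend $D$ to formal diagrams by the Leibniz rule, with values in $\U$. Relation (R2) is Lemma~\ref{lem:KLR}. Equations~\eqref{eq:res}--\eqref{eq:mirror} did not use Theorem~\ref{thm:Bru}. They show that $D$ respects (R4), and also the undotted curl relations that are listed among the axioms in~\cite{CL}. They give $DB_\pm=\mp qB_\pm$ as in Lemma~\ref{lem:bubbles}, since the fake coefficients of $B_\pm$ are by definition coefficients of $B_\mp^{-1}$.

\emph{Relation} (R1). In a zigzag the two occurrences of $w$ cancel. Let $g$ be $x$ or $\tau$, and let $W$ be the sum of the $w$'s on its strands. Then $D$ takes the $(\eta,\eps)$-mate of $g$ to that of $Dg$, and the $(\bar\eta,\bar\eps)$-mate of $g$ to that of $Dg+gW-Wg$. It suffices to see that $W$ commutes with $g$. This is clear for $x$. On $\E_i\E_j\one_\lambda$, equation~\eqref{eq:slide} gives $W=-w^-_{i,\lambda}(x_1)-w^-_{j,\lambda}(x_2)+a_{ij}h$, which commutes with $\tau$.

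\emph{Relation} (R3). The cup and cap inside $\bar\sigma$ contribute $w_2\bar\sigma-\bar\sigma w_1$ to $D\bar\sigma$, where $w_r$ denotes $w$ on the $r$th strand. With bubbles in the rightmost region, \eqref{eq:slide} gives
\begin{equation}\label{eq:w12}
w_2=w^+(x_2),\qquad w_1=w^+(x_1)+a_{ij}h .
\end{equation}
For $i\ne j$, dots pass through crossings. Writing $y$ and $z$ for the dots on the $i$- and $j$-strands, we find $D\sigma=\phi(z,y)\sigma$ and $D\bar\sigma=(\phi(y,z)-a_{ij}h)\bar\sigma=-\phi(z,y)\bar\sigma$. So $D$ kills $\sigma\bar\sigma$ and $\bar\sigma\sigma$.

\emph{Relation} (R5). Now let $y$ and $z$ denote dots on the cup and the cap of $\eta\bar\eps$. Define $\{u^r\}=h_{r-1}(y,z)\,\eta\bar\eps$ for $r\in\mathbb Z$, and extend linearly over $\End(\one_\lambda)$. With $B=B_+$, the first relation reads $\sigma\bar\sigma+1=\{B\}$. Rotating (R2) gives $x_2\sigma-\sigma x_1=x_1\sigma-\sigma x_2=\eta\eps$. Induction on the degree of $f$, using the last formula in~\eqref{eq:curl}, then gives
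\[
\sigma f(x_1)\bar\sigma=\{fB\}-f(x_2),\qquad \sigma f(x_2)\bar\sigma=\{fB\}-f(x_1).
\]
We have $D\sigma=\sum_{k+l=n}x_2^k\sigma x_2^l$ and $D\bar\sigma=\sum_{k+l=n}x_1^l\bar\sigma x_1^k+w_2\bar\sigma-\bar\sigma w_1$. In $D(\sigma\bar\sigma)$, the terms without braces add up to $-2h-w^+(x_1)+w_1$, which is zero by~\eqref{eq:w12}. Hence
\[
D(\sigma\bar\sigma)=\sum_{k+l=n}(y^k+z^k)\{u^lB\}+\{w^+B\}-\{B\}w_1 .
\]
On the other side, $DB=(u^{n+1}B)'+w^+B$ by~\eqref{eq:key}, so
\[
D\{B\}=\{(u^{n+1}B)'\}+\ell_n\{B\}+\{w^+B\}-\{B\}w_1,
\]
where $\ell_n$ acts on $y$ and $z$. By linearity in $B$, the two expressions agree provided that, for every $r\in\mathbb Z$,
\[
\sum_{k+l=n}(y^k+z^k)\,h_{l+r-1}(y,z)=(n+r+1)\,h_{n+r-1}(y,z)+\ell_nh_{r-1}(y,z).
\]
On each side, the coefficient of $y^az^b$ with $a+b=n+r-1$ is $\min(a,n)+\min(b,n)+2$.

This computation involves only the color $i$. The relations in one color are invariant under reflection in a vertical line, combined with $\lambda_i\mapsto-\lambda_i$ and $\tau\mapsto-\tau$. The reflection exchanges the two relations in (R5) and sends $w$ to $-w$. It therefore replaces $D$ by $D+\ad_c$, where $c_\E=0$ and $c_\F=-w$. Inner derivations respect every relation, so $D$ respects the second relation as well.
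\end{proof}

\subsection*{Further directions}
Theorem~\ref{thm:Bru} holds for every symmetrizable Cartan matrix and every choice of $Q$. The proof of Lemma~\ref{lem:extend} therefore shows, in that generality, that any derivation of the KLR algebras compatible with horizontal composition extends to $\U$. It would be interesting to use this to classify the derivations of $\U$ modulo inner ones, extending the degree two classification of~\cite{EQ1}.

\end{document}
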